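\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\rem}{R}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Sums of exactly seven positive cubes]{Every integer greater than $2408$ is\\ the sum of exactly seven positive cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siksek proved that all integers beyond $454$ are sums of seven non-negative cubes. We show that beyond $2408$ the zero cube is never needed. This confirms an observation of Boklan and Elkies, and the bound is best possible. For $N\ge 10^{45}$ we show moreover that all seven cube roots can be taken to be at least $N^{1/3}/250$. The proof relies on existing computations. Its main new ingredient is a gluing argument that extends one of them to all large $N$, and so replaces Ramar\'e's effective seven cubes theorem.
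\end{abstract}
\maketitle

\section{Historical Introduction}

Jacobi noticed in 1851, from a table computed by Dase, that seven cubes seem to suffice for all integers above $454$. Linnik \cite{Linnik} proved this for sufficiently large integers, and Watson \cite{Watson} found a shorter argument. McCurley \cite{McCurley} gave an explicit threshold, which Ramar\'e \cite{Ramare} lowered to $\exp(524)$. Boklan and Elkies \cite{BE} and Elkies \cite{Elkies} settled the even integers. Finally Siksek \cite{Siksek} closed the remaining gap by a computation of some $31{,}000$ hours: every integer greater than $454$ is a sum of \emph{at most} seven positive cubes.

It is a finer problem to determine the sums of \emph{exactly} $s$ positive powers. For example, despite Lagrange's theorem, infinitely many integers are not sums of four positive squares. Dubouis solved the problem for $s\ge 4$ squares in 1911, and Zenkin adapted his method to cubes. In this way the integers that are not sums of exactly $s$ positive cubes have been determined for all $s\ge 9$; see Benfield and Lippard \cite{BL} for this result and its history. For $s=7$, their paper records the list of exceptions \cite[A332107]{OEIS} as a conjecture.

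The closest earlier work on this conjecture is that of Boklan and Elkies \cite{BE}. They found that $2408$ is not a sum of seven positive cubes, and observed that it appears to be the last such integer. Their construction gives seven positive cubes for multiples of $4$ above $10^{18}$, and that of \cite{Elkies} does so for large integers $\equiv 2\pmod 4$. Siksek's proof does not decide the question. His criterion allows zero cubes, and so do the results he uses below $\exp(78.7)$ and above $\exp(524)$.

We prove the following.

\begin{thm}\label{thm:main}
Every integer greater than $2408$ is the sum of exactly seven positive cubes.
\end{thm}

Adding ones, we see that for each $s\ge7$ every integer greater than $2401+s$ is a sum of exactly $s$ positive cubes. For large integers we obtain much more than positivity.

\begin{thm}\label{thm:bal}
Every integer $N\ge 10^{45}$ can be written as
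\[
N=x_1^3+\dots+x_7^3\qquad\text{with integers } x_1,\dots,x_7\ge N^{1/3}/250 .
\]
\end{thm}

Thus every $N\ge\max(10^{45},(250h)^3)$ is a sum of seven cubes of integers $\ge h$. The order $h^3$ of this threshold is clearly optimal.

Like Siksek's theorem, our results depend on machine computations. We quote them in Section~\ref{sec:plan} and have not repeated them. In particular, we prove Theorem~\ref{thm:main} for $N>1\,291\,812$, and appeal to existing tables below that bound.

\section{The Main Criterion}\label{sec:criterion}

Fix a positive integer $N$. We call $N$ \textbf{balanced} if it has a representation as in Theorem~\ref{thm:bal}. Given a positive integer $m\equiv 3\pmod 6$, we call an integer $t$ a \textbf{root for $m$} if $(N-t^3)/m$ is an odd integer. This depends only on $t$ modulo $2m$.

A positive integer is \textbf{admissible} if it is squarefree, it is divisible by $3$, and its other prime factors are $\equiv5\pmod 6$. Cubing permutes the residues modulo an admissible $M$. Hence there is an integer $T$ with $T^3\equiv N\pmod M$ and $T\not\equiv N\pmod 2$. This $T$ is a root for $M$ and for every admissible divisor of $M$. We make no assumption on the parity of $N$.

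The first lemma is a form of Watson's lemma \cite{Watson}, close to \cite[Lemma 2.1]{Siksek}.

\begin{lem}\label{lem:six}
Let $m\equiv3\pmod 6$ be positive, and let $t$ be a root for $m$ such that
\[
\frac{m^3}{36}<N-t^3<\frac{m^3}{18}+\frac m2 .
\]
Then $N-t^3$ is a sum of six positive cubes. If moreover $N-t^3\le 0.055\,m^3$, then the six cube roots may be taken to exceed $m/600$.
\end{lem}

\begin{proof}
Put $A=m/3$ and $n=4(N-t^3)/m-A^2$. Both $A$ and $(N-t^3)/m$ are odd, so $n\equiv3\pmod 8$. The hypothesis says that $0<n<A^2+2$. By the three squares theorem, $n=u_1^2+u_2^2+u_3^2$ with $u_i$ odd, and $u_i^2\le n-2<A^2$. The numbers $(A\pm u_i)/2$ are therefore positive integers, and
\[
\sum_{i=1}^3\left(\Bigl(\frac{A+u_i}2\Bigr)^3+\Bigl(\frac{A-u_i}2\Bigr)^3\right)
=\frac{3A(A^2+n)}4=N-t^3 .
\]
If $N-t^3\le0.055\,m^3$ then $n\le 0.98A^2$. Hence $|u_i|<0.99A$, and $(A\pm u_i)/2>A/200=m/600$.
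\end{proof}

\begin{lem}\label{lem:window}
Let $K$ be real with $9K/10\le N\le K$, and let $y=K^{1/3}/250$. Suppose $m\equiv3\pmod6$ satisfies
\begin{equation}\label{eqn:window}
2.63\,K^{1/3}\le m\le 2.92\,K^{1/3},
\end{equation}
and that there is a root $t$ for $m$ with $y\le t<y+m/5$. Then $N$ is balanced.
\end{lem}

\begin{proof}
We have
\[
t^3+\frac{m^3}{36}<\Bigl(0.588^3+\frac{2.92^3}{36}\Bigr)K<\frac{9K}{10}\le N,
\qquad
N-t^3<K\le\frac{m^3}{2.63^3}<0.055\,m^3 .
\]
Now apply Lemma~\ref{lem:six}, noting that $t$ and $m/600$ are both at least $y\ge N^{1/3}/250$.
\end{proof}

Perfect cubes are a trivial case of the seven cubes theorem, but here they need an argument.

\begin{lem}\label{lem:cube}
If $N=u^3$ with an integer $u\ge100$, then $N$ is balanced.
\end{lem}

\begin{proof}
Choose $A\equiv3\pmod6$ with $0.9u<A\le0.9u+6$, and put $m=3A$, $t=u-A$. Then $u/25\le t<A/9$, and
\[
N-t^3=A^3+3A^2t+3At^2=m\bigl(A^2/3+t(A+t)\bigr).
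\]
As $A^2/3$ is odd and $t(A+t)$ is even, $t$ is a root for $m$. Also
\[
m^3/27<N-t^3<37m^3/729<0.055\,m^3 .
\]
The result follows from Lemma~\ref{lem:six}, since $m/600>u/250$.
\end{proof}

For real $x$, write $\rem(x,m)=x-m\lfloor x/m\rfloor$. A \textbf{certificate} for a real number $K>0$ consists of a finite set $\cW$ of admissible integers, with $M=\lcm(\cW)$, and real numbers $0\le\varepsilon_m<\delta_m\le1$ for $m\in\cW$, having the following two properties.
\begin{enumerate}
\item[(i)] For all $m\in\cW$,
\[
\frac{9K}{10}\ge\Bigl(8\delta_m^3+\frac1{36}\Bigr)m^3+\frac{3m}4,
\qquad
K\le\Bigl(8\varepsilon_m^3+\frac1{18}\Bigr)m^3+\frac m2 .
\]
\item[(ii)] If $x$ is real and $\rem(x,m)\notin[\varepsilon_m m,\delta_m m)$ for all $m\in\cW$, then there are integers $a$, $q$ with
\[
1\le q\le (M/2K)^{1/3},\qquad |qx-aM|<(M/16)^{1/3}.
\]
\end{enumerate}
These are the hypotheses of \cite[Proposition 2.2]{Siksek} with $K_1=9K/10$ and $K_2=K$. There (ii) is stated for $x\in[0,M)$, and it extends to all $x$ by periodicity.

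Siksek applies (ii) at an integer $x$, but it is verified for all real $x$. We use this freedom to shift his argument. The shift moves the root away from zero, and allowing half-integers takes care of even $N$.

\begin{prop}\label{prop:shift}
Suppose we are given a certificate for $K$. Let $9K/10\le N\le K$, where $N$ is not a cube, and let $0<y\le K^{1/3}/4$. Then there are $m\in\cW$ and a root $t$ for $m$ such that
\[
y+2\varepsilon_m m\le t<y+2\delta_m m .
\]
\end{prop}

\begin{proof}
Let $T$ be a root for $M$ and put $x=(T-y)/2$. For each $m\in\cW$, the number
\[
y+2\rem(x,m)=T-2m\lfloor x/m\rfloor
\]
is a root for $m$. So if the conclusion fails, then (ii) applies to $x$. With $a$ and $q$ as in (ii), put $s=qT-2aM$ and $\rho=(M/2)^{1/3}$. Then $|s-qy|<\rho$ and $0<qy\le\rho/4$. Hence $-\rho<s<5\rho/4$, and so
\[
-M/2<s^3<M,\qquad 0<q^3N\le M/2 .
\]
Thus $|s^3-q^3N|<M$. But $s^3\equiv q^3T^3\equiv q^3N\pmod M$. Therefore $s^3=q^3N$, and $N$ is a cube, contrary to hypothesis.
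\end{proof}

\section{Plan for the paper}\label{sec:plan}

We first state the results that we quote. Two of them come from Siksek's computations. Let $M^*$ be the product of the primes $p\le167$ with $p\equiv5\pmod 6$, so that $10^{33}<M^*<1.1\times10^{33}$. Let $\cW^*$ be the set of divisors of $M^*$ in the interval $[265\times10^9,\,290\times10^9]$.

\begin{enumerate}
\item[(S1)] \cite[Lemma 8.1 and \S8.1]{Siksek} The set of real $x\in[0,M^*)$ with $\rem(x,m)\ge m/10$ for all $m\in\cW^*$ is a union of $854$ intervals of total length less than $2.1\times10^{13}$. If $\mu$ is the midpoint of any of them, then the best rational approximation to $\mu/M^*$ with denominator at most $10^{20}$ has denominator at most $42$.

\item[(S2)] \cite[\S\S9--10]{Siksek} For each $0\le n\le4226$ there is a certificate for $K=(9/10)^n\exp(524)$. For $n\le3997$ it has $\varepsilon_m=0$ and $\delta_m=1/10$, and all its elements $m$ satisfy \eqref{eqn:window}.
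\end{enumerate}

Two more come from Deshouillers, Hennecart and Landreau \cite{DHL}. Let $E=7\,373\,170\,279\,850$. This is the last integer they found that is not a sum of four non-negative cubes. It lies in the class $32$ modulo $63$, and their search in that class continued to $10E$. We need only part of this range.

\begin{enumerate}
\item[(D1)] Every integer in $[1\,290\,741,\,10^{16}]$ is a sum of five non-negative cubes.
\item[(D2)] Every integer $\equiv32\pmod{63}$ in $(E,6E]$ is a sum of four non-negative cubes.
\end{enumerate}

For the smallest integers we use the numerical evidence from which the conjecture arose.

\begin{enumerate}
\item[(T)] Every integer in $(2408,\,1\,291\,812]$ is a sum of seven positive cubes.
\end{enumerate}

For this see \cite[\S1]{BE} and \cite[A332107]{OEIS}. See also Noe's lists of exceptions for five and for six positive cubes \cite[A057906, A057907]{OEIS}, which end at $1\,290\,740$ and $19\,202$ respectively. These sources do not all record their search limits, so we note that (T) can be checked directly by expanding the single polynomial $\bigl(\sum_{j=1}^{108}Z^{j^3}\bigr)^7$. It is used for no $N$ above $1\,291\,812$.

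Finally, let $\theta(x;3,2)$ be the sum of $\log p$ over the primes $p\le x$ with $p\equiv2\pmod3$.

\begin{enumerate}
\item[(P)] \cite[Corollary 1.7]{BMOR} For $x\ge10^6$ we have $|\theta(x;3,2)-x/2|<0.024\,x/\log x$.
\end{enumerate}

Sections~\ref{sec:glue} and~\ref{sec:large} treat all $N\ge10^{170}$, using only (S1) and (P). The argument of Proposition~\ref{prop:shift} needs a modulus larger than $N$, whereas rescaling (S1) gives moduli of size only about $10^{22}N^{1/3}$. In \cite{Siksek} the modulus is enlarged by a separate computation for each range of $N$. We instead rescale (S1) in many different ways and glue the conclusions together. Section~\ref{sec:middle} uses (S2) to descend to $1.5\times10^{34}$. Section~\ref{sec:small} deduces the rest from (D1), (D2) and (T).

\section{Gluing Cube Roots}\label{sec:glue}

In this section and the next, we write
\[
P=N^{1/3},\qquad X=\frac{P}{3\times10^{11}} .
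\]
A \textbf{multiplier} is a squarefree positive integer $k$ whose prime factors are all $\equiv5\pmod6$ and greater than $167$. Thus $3M^*k$ is admissible. We say that $k$ is \textbf{pinned} if there are integers $s$, $q$ with
\begin{equation}\label{eqn:pinned}
1\le q\le42,\qquad |s|\le3\times10^4P,\qquad s^3\equiv q^3N\pmod{3M^*k}.
\end{equation}

\begin{lem}\label{lem:seed}
If $N$ is not balanced, then every multiplier $k$ with $X\le k\le1.035X$ is pinned.
\end{lem}

\begin{proof}
Put $\kappa=3k$, $K=(10^{11}\kappa)^3$ and $y=K^{1/3}/250$. Then $P\le K^{1/3}\le1.035P$. As $1.035^3<10/9$, we have $9K/10\le N\le K$. Let $T$ be a root for $\kappa M^*$, and let $x=(T-y)/(2\kappa)$.

For $m^*\in\cW^*$, the integer $m=\kappa m^*$ satisfies \eqref{eqn:window}, and
\[
y+2\kappa\rem(x,m^*)=T-2m\lfloor x/m^*\rfloor
\]
is a root for $m$. Since $N$ is not balanced, Lemma~\ref{lem:window} forces $\rem(x,m^*)\ge m^*/10$. This holds for all $m^*\in\cW^*$, so $\rem(x,M^*)$ lies in one of the intervals of (S1).

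A best approximation with denominator at most $10^{20}$ has error at most $10^{-20}$. Hence (S1) gives integers $a$ and $1\le q\le42$ such that $\xi=x-aM^*/q$ satisfies
\[
|\xi|\le10^{-20}M^*+\tfrac12\cdot2.1\times10^{13}<3\times10^{13}.
\]
Let $s=qT-2a\kappa M^*=q(y+2\kappa\xi)$. Then $s^3\equiv q^3N\pmod{\kappa M^*}$, and
\[
|s|\le42\,(1/250+600)\,K^{1/3}<3\times10^4P .\qedhere
\]
\end{proof}

The point of the next lemma is that the bounds in \eqref{eqn:pinned} do not deteriorate as the modulus grows.

\begin{lem}\label{lem:glue}
Let $k_1,\dots,k_h$ be pinned multipliers with a common divisor $k_0\ge X/10^{15}$. Then $\lcm(k_1,\dots,k_h)$ is pinned.
\end{lem}

\begin{proof}
Let $(s_i,q_i)$ satisfy \eqref{eqn:pinned} for $k_i$. Modulo the admissible integer $3M^*k_0$ we have
\[
(q_is_1)^3\equiv q_1^3q_i^3N\equiv(q_1s_i)^3,
\]
and therefore $q_is_1\equiv q_1s_i$. However,
\[
|q_is_1-q_1s_i|\le2\cdot42\cdot3\times10^4P<10^7P<3M^*k_0 .
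\]
So $q_is_1=q_1s_i$, and hence
\[
q_i^3(s_1^3-q_1^3N)=q_1^3(s_i^3-q_i^3N).
\]
The right-hand side is divisible by $k_i$. The prime factors of $k_i$ exceed $42$, so $k_i$ is coprime to $q_i$. Thus $s_1^3-q_1^3N$ is divisible by every $k_i$, as well as by $3M^*$. The pair $(s_1,q_1)$ therefore satisfies \eqref{eqn:pinned} for the least common multiple.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:bal} for $N\ge10^{170}$}\label{sec:large}

Let $N\ge10^{170}$, so that $X>10^{45}$. We first split $X$ into factors of rapidly increasing size, and find four primes close to each factor.

\begin{lem}\label{lem:blocks}
There are real numbers $z_1,\dots,z_r$ and disjoint sets $B_1,\dots,B_r$, each consisting of four primes $\equiv5\pmod6$, such that
\begin{enumerate}
\item[(a)] $10^6<z_1\le10^{15}$, $z_{i+1}=z_i^2$, and $z_1\cdots z_r=X$;
\item[(b)] every prime in $B_i$ exceeds $z_i$;
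\item[(c)] $p_1\cdots p_r\le1.035X$ whenever $p_i\in B_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the least positive integer for which $z_1=X^{1/(2^r-1)}$ is at most $10^{15}$, and put $z_i=z_1^{2^{i-1}}$. As $X>10^{45}$, we have $r\ge3$. By the minimality of $r$,
\[
\log_{10}z_1>15\cdot\frac{2^{r-1}-1}{2^r-1}\ge\frac{45}7>6 .
\]
This gives (a). Let $\eta_i=1/(5\log z_i)$, which is less than $0.015$. By (P),
\[
\theta((1+\eta_i)z_i;3,2)-\theta(z_i;3,2)
>\bigl(0.1-0.024(2+\eta_i)\bigr)\frac{z_i}{\log z_i}
>\frac{z_i}{20\log z_i}>4\log(2z_i).
\]
So we may choose $B_i$ inside $(z_i,(1+\eta_i)z_i]$. These intervals are disjoint, and (b) holds. Finally $\sum\eta_i<2/(5\log z_1)<0.03$ and $\exp(0.03)<1.035$, which gives (c).
\end{proof}

Suppose that $N$ is not balanced. Let $\Pi_i$ be the product of the four primes in $B_i$, so that $\Pi_i>z_i^4$. We claim that, for $0\le j\le r$,
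\begin{equation}\label{eqn:claim}
\Pi_1\cdots\Pi_j\,p_{j+1}\cdots p_r\ \text{ is pinned for all choices of } p_i\in B_i\ \ (j<i\le r).
\end{equation}
For $j=0$ this follows from Lemmas~\ref{lem:seed} and~\ref{lem:blocks}. Let $j\ge1$ and assume the claim for $j-1$. Fix $p_{j+1},\dots,p_r$, and put
\[
k_0=\Pi_1\cdots\Pi_{j-1}\,p_{j+1}\cdots p_r .
\]
If $j=1$ then $k_0\ge X/z_1\ge X/10^{15}$. If $j\ge2$ then $\Pi_{j-1}>z_{j-1}^4>z_{j-1}z_j$, and so $k_0>X$. The four multipliers $k_0p$ with $p\in B_j$ are pinned by the inductive hypothesis. By Lemma~\ref{lem:glue}, so is their least common multiple $k_0\Pi_j$. This proves \eqref{eqn:claim}.

Taking $j=r$, we obtain a pinned multiplier $k>X^4$. For the corresponding pair $(s,q)$,
\[
|s^3-q^3N|\le(2.7\times10^{13}+42^3)N<10^{48}X^3<3M^*k .
\]
The congruence in \eqref{eqn:pinned} now gives $s^3=q^3N$. Thus $N$ is a cube, and is balanced by Lemma~\ref{lem:cube}. This contradiction shows that every $N\ge10^{170}$ is balanced.

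\section{Proof of Theorem~\ref{thm:bal}, and of Theorem~\ref{thm:main} for $N\ge1.5\times10^{34}$}\label{sec:middle}

Let $1.5\times10^{34}\le N<10^{170}$. By Lemma~\ref{lem:cube} we may suppose that $N$ is not a cube. We have
\[
(9/10)^{4227}\exp(524)<1.5\times10^{34},\qquad
(9/10)^{3998}\exp(524)<10^{45},\qquad \exp(524)>10^{170}.
\]
Hence $9K/10\le N\le K$ for some $K=(9/10)^n\exp(524)$ with $0\le n\le4226$, and $n\le3997$ if $N\ge10^{45}$. Take the certificate for $K$ given by (S2).

If $N\ge10^{45}$, apply Proposition~\ref{prop:shift} with $y=K^{1/3}/250$. It gives an $m$ satisfying \eqref{eqn:window} and a root $t$ for $m$ with $y\le t<y+m/5$. By Lemma~\ref{lem:window}, $N$ is balanced. This completes the proof of Theorem~\ref{thm:bal}.

In general, choose $y\in(0,1)$ so small that none of the finitely many open intervals $(2\delta_mm,\,2\delta_mm+y)$ contains an integer. Proposition~\ref{prop:shift} then gives $m\in\cW$ and a root $t$ for $m$ with
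\[
0\le2\varepsilon_mm<t\le2\delta_mm .
\]
By property (i) of a certificate,
\[
\frac{m^3}{36}<\frac{9K}{10}-8\delta_m^3m^3\le N-t^3<K-8\varepsilon_m^3m^3\le\frac{m^3}{18}+\frac m2 .
\]
As $t>0$, Lemma~\ref{lem:six} shows that $N$ is a sum of seven positive cubes.

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:small}

The usual greedy argument, as in \cite{BRZ}, subtracts two cubes from $N$ and then applies (D1). This gives no control over the number of non-zero summands. We subtract three cubes instead, and arrange that the remainder cannot be written with fewer than four.

\begin{lem}\label{lem:greedy}
Let $S$ be a set of positive integers that meets every block of $g$ consecutive positive integers. For every $R\ge0$ there is $a\in S$ such that
\[
0\le R+g^3-a^3<3g(R+g^3)^{2/3}.
\]
\end{lem}

\begin{proof}
Let $v=(R+g^3)^{1/3}$. As $v\ge g$, there is a largest $a\in S$ with $a\le v$. Then $v<a+g$, so $v^3-a^3\le3v^2(v-a)<3gv^2$.
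\end{proof}

\begin{lem}\label{lem:four}
Every integer $N$ with $5\times10^{21}\le N\le1.5\times10^{34}$ is a sum of seven positive cubes.
\end{lem}

\begin{proof}
Let $e=3$ if $N\equiv0$ or $1\pmod9$, and let $e=1$ otherwise. We shall choose positive integers $a$, $b$, $c$, in this order, such that
\begin{equation}\label{eqn:cong}
a^3+b^3+c^3\equiv N-32e^3\pmod{63e^3}.
\end{equation}

Modulo $7$, write $N-32e^3\equiv\alpha+\beta+\gamma$ with $\alpha\in\{0,\pm1\}$ and $\beta,\gamma\in\{\pm1\}$. We require $a^3\equiv\alpha$, $b^3\equiv\beta$ and $c^3\equiv\gamma\pmod7$.

If $e=1$, then $N-32$ is congruent modulo $9$ to one of $-3,\dots,3$. So \eqref{eqn:cong} holds modulo $9$ once $a$, $b$, $c$ lie in suitable classes modulo $3$. If $e=3$, we require $a\equiv N$ and $b\equiv1\pmod3$. Then $N-32e^3-a^3-b^3\equiv-1\pmod9$, so this number is a cube modulo $243$. Thus \eqref{eqn:cong} holds modulo $243$ once $c$ lies in a suitable class modulo $81$.

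Any four consecutive integers include both a quadratic residue and a non-residue modulo $7$. The same is therefore true of four consecutive terms of any arithmetic progression with difference prime to $7$. Residues have cube $1$ and non-residues have cube $-1$. It follows that the permitted values of $a$, $b$, $c$ satisfy the hypothesis of Lemma~\ref{lem:greedy} with
\[
g_1=21,\qquad g_2=12,\qquad g_3=12e^3
\]
respectively. Starting from $R_0=N-8\times10^{12}e^3$ and applying that lemma three times, we obtain
\begin{align*}
0\le R_1&=R_0+g_1^3-a^3<63\,(1.5\times10^{34})^{2/3}<3.85\times10^{24},\\
0\le R_2&=R_1+g_2^3-b^3<36\,(3.9\times10^{24})^{2/3}<8.95\times10^{17},\\
0\le R_3&=R_2+g_3^3-c^3<36e^3(9\times10^{17})^{2/3}<3.4\times10^{13}e^3 .
\end{align*}
By \eqref{eqn:cong}, $N-a^3-b^3-c^3=e^3N'$ for an integer $N'\equiv32\pmod{63}$. Moreover
\[
e^3N'=8\times10^{12}e^3+R_3-(g_1^3+g_2^3+g_3^3),
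\]
where $g_1^3+g_2^3+g_3^3<4\times10^7$. Hence $E<N'<4.2\times10^{13}<6E$.

By (D2), $N'$ is a sum of four non-negative cubes. None of them is zero, because $N'\equiv5\pmod9$ is not a sum of three cubes. So $N=a^3+b^3+c^3+e^3N'$ is a sum of seven positive cubes.
\end{proof}

For the last range we use Dubouis's device of subtracting a number that has representations of several different lengths. The choice of $1072$ for this purpose is due to Zenkin; see \cite{BL}.

\begin{lem}\label{lem:five}
Every integer $N$ with $1\,291\,812<N\le5\times10^{21}$ is a sum of seven positive cubes.
\end{lem}

\begin{proof}
We have
\begin{align*}
1072&=7^3+9^3=2^3+4^3+10^3=1^3+6^3+7^3+8^3\\
&=4^3+4^3+6^3+6^3+8^3=1^3+3^3+4^3+5^3+7^3+8^3 .
\end{align*}
Let $w$ be the largest integer with $N'=N-1072w^3\ge1\,290\,741$. Then $w\ge1$ and $w+1\le1.7\times10^6$, so
\[
N'<1\,290\,741+3\cdot1072\,(w+1)^2<10^{16}.
\]
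By (D1), $N'$ is a sum of exactly $j$ positive cubes for some $1\le j\le5$. The identities above express $1072w^3$ as a sum of exactly $7-j$ positive cubes.
\end{proof}

Sections~\ref{sec:large} and~\ref{sec:middle}, together with Lemmas~\ref{lem:four} and~\ref{lem:five}, show that every integer greater than $1\,291\,812$ is a sum of exactly seven positive cubes. With (T), this proves Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Remark.} The bound $2408$ cannot be lowered. Boklan and Elkies \cite[\S1]{BE} list all representations of $2408$ by at most seven positive cubes, and each has five or six terms. The tables suggest that every integer greater than $19\,202$ is a sum of exactly six positive cubes. Our argument does not reach that statement, as it needs the seventh cube to solve the congruence $t^3\equiv N\pmod m$.

\end{document}
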